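\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{{\vec{\sigma}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dto}{\xrightarrow{D}}
\newcommand{\pto}{\xrightarrow{P}}

\title[A Short Proof of the ML Limit Theorem for Ising Models]{Ising Models on Inhomogeneous Random Graphs: A Short Proof of the Maximum Likelihood Limit Theorem}
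\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Mukherjee, Bhowal, Chatterjee, and Bhattacharya on the limiting distribution of the maximum likelihood (ML) estimate in subcritical Ising models on inhomogeneous random graphs. The proof covers both the sparse and the dense regime. It rests on the fact that the high-temperature expansion of the partition function has nonnegative coefficients, so that one first moment bound on cycles controls both its derivative and its tail. The derivative bound settles the sparse regime, and the tail bound reduces the dense regime to counting subgraphs of fixed size. The argument requires only that the expected degree diverge, whereas the original proof requires it to be at least of order $N^{1/3}$. We also recover, as short corollaries, the fluctuations of the Hamiltonian, the limit of experiments, and the local asymptotic minimax theorem.
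\end{abstract}

\maketitle

\section{Introduction}

The Ising model is a standard description of binary observations that depend on one another through a network. It gives a configuration $\bs=(\sigma_1,\ldots,\sigma_N)\in\{-1,1\}^N$ the probability
\begin{equation}\label{eq:model}
\frac{e^{-\beta H_N(\bs)}}{2^NZ_N(\beta)},\qquad\text{where}\qquad Z_N(\beta):=\frac{1}{2^N}\sum_{\bs\in\{-1,1\}^N}e^{-\beta H_N(\bs)}.
\end{equation}
Here, the Hamiltonian $H_N$ is a quadratic form determined by the network, and $\beta\geq0$ is to be estimated from one configuration. Rates of estimation are known in considerable generality \cite{chatterjee,bm}. Limiting distributions for the maximum likelihood (ML) estimate are harder to obtain, since they depend on finer properties of the partition function $Z_N$.

Mukherjee, Bhowal, Chatterjee, and Bhattacharya \cite{mbcb} recently found this limiting distribution for inhomogeneous random graphs in the subcritical regime. Their proof passes through a second moment analysis of the random partition function. In this paper, we replace that analysis by an elementary count of cycles. We first describe the model.

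\subsection{Ising Models on Inhomogeneous Random Graphs}

Let $W:[0,1]^2\to[0,1]$ be a graphon, that is, a symmetric measurable function, and let $\theta_N\in(0,1]$. The random graph $G_N$ on $\{1,\ldots,N\}$ has a symmetric adjacency matrix $A_{G_N}$ whose entries $A_{G_N}(i,j)$, for $i\leq j$, are independent Bernoulli variables with means $\theta_NW(\frac iN,\frac jN)$. In particular, loops are allowed. Writing $d_N:=N\theta_N$ for the scale of the degrees, the Hamiltonian is
\begin{equation*}
H_N(\bs):=-\frac{1}{2d_N}\sum_{1\leq i,j\leq N}A_{G_N}(i,j)\sigma_i\sigma_j.
\end{equation*}
Given $G_N$, the spins are drawn from \eqref{eq:model}, and $\P_\beta$ denotes the joint law of $(G_N,\bs)$.

\subsection{Summary of Results}

Our main contribution is the proof in the first item below. The other two items are by-products of it.

\begin{itemize}
\item \textit{Asymptotic Distribution of the ML Estimate}: We prove the limit theorem of \cite[Section 2.2]{mbcb}, in both regimes and for every subcritical $\beta$ (Theorem \ref{thm:mle}). The sparsity condition $\theta_N\gtrsim N^{-2/3}$ is relaxed to $N\theta_N\gg1$. The probabilistic inputs are the inequalities of Markov and Chebyshev and the continuity theorem for moment generating functions.

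\item \textit{Local Asymptotic Minimaxity and Limit of Experiments}: The same computation yields the results of \cite[Sections 2.3, 2.5, and 4]{mbcb} (Corollaries \ref{cor:minimax} and \ref{cor:experiments}).

\item \textit{Fluctuations of the Hamiltonian}: We obtain these whenever $N\theta_N\gg1$ (Corollary \ref{cor:H}), an extension anticipated in \cite[Section 5.2]{mbcb}. The centering used in \cite{mbcb} remains correct precisely when $\theta_N\gg N^{-4/5}$, and we give a centering that works throughout.
\end{itemize}

Everything is deduced from Proposition \ref{ppn:main}, and no result of \cite{mbcb} is assumed. The central limit theorems for $\log Z_N$ and the results on testing in \cite{mbcb} are neither used nor reproved.

\subsection{Related Work}

Before \cite{mbcb}, limiting distributions of the ML estimate had been obtained for the Curie--Weiss model by Comets and Gidas \cite{cg} and for dense regular graphs by Xu and Mukherjee \cite{xm}. The proof in \cite{mbcb} extends the method of Kabluchko et al.~\cite{kls}, and shows that a modified partition function concentrates around its average over the graph. This takes expansions of the first two moments, a joint limit theorem for Rademacher quadratic forms, uniform integrability estimates from the Hanson--Wright inequality and a Gaussian comparison, and linearization lemmas based on Bernstein's inequality \cite[Appendices A, B, and F]{mbcb}. None of these steps occurs here. Subsequently, Bhowal et al.~\cite{bcm} used concentration of the partition function to study the spin field, again for $\theta_N\gtrsim N^{-2/3}$. For dense graphs, Bhowal and Mukherjee \cite{bhm} compare $\log Z_N$ with a Gaussian log-determinant by replacing the spins one at a time. Their expansion is much more precise than Proposition \ref{ppn:main} (2), and this precision is not needed for the ML estimate.

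The expansion in even subgraphs is due to van der Waerden \cite{vdw}. The idea of approximating it by the exponential of a sum over cycles comes from the work of Aizenman, Lebowitz, and Ruelle \cite{alr} on the Sherrington--Kirkpatrick model. Short cycles also govern the high-temperature fluctuations of the partition function on Erd\H{o}s--R\'enyi graphs of bounded average degree \cite{ckrzz}. The closest precedent for our argument is in \cite{mbcb} itself: its Appendix A.4 uses the cycle bound \eqref{eq:product} and the first moment estimate \eqref{eq:tight} to discard a remainder in $\log Z_N$ when $\theta_N\ll N^{-2/3}$, a range excluded from its inferential results. Our observation is that this bound, applied at a slightly larger parameter, is enough to determine the law of the ML estimate at every density. The final steps, namely the inversion of the likelihood equation and the use of conditional moment generating functions, are standard and appear in \cite{mbcb} as well.

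\subsection{Asymptotic Notations}

All limits are as $N\to\infty$. For positive sequences, $a_N\lesssim b_N$ and $b_N\gtrsim a_N$ stand for $a_N=O(b_N)$, while $a_N\ll b_N$ and $b_N\gg a_N$ stand for $a_N=o(b_N)$. We write $a_N\sim b_N$ if the ratio tends to $1$. The constant in $O_k(\cdot)$ may depend on $k$. The symbols $O_P(1)$ and $o_P(1)$ denote a tight sequence and a sequence tending to zero in probability, respectively.

\section{Estimation and Local Asymptotic Minimaxity}

In this section we state the main theorem and its consequences for estimation.

\subsection{Preliminaries}

Let $\Spec(W)$ be the multiset of nonzero eigenvalues of the integral operator on $L^2[0,1]$ with kernel $W$, and let $\|W\|_{\op}=\max_{\lambda\in\Spec(W)}|\lambda|$ be its norm. This operator is self-adjoint and Hilbert--Schmidt, so that for $k\geq2$,
\begin{equation*}
t_k:=\sum_{\lambda\in\Spec(W)}\lambda^k=\int_{[0,1]^k}W(x_1,x_2)W(x_2,x_3)\cdots W(x_k,x_1)\dd x_1\cdots\dd x_k\in[0,1].
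\end{equation*}
In particular, $\sum_\lambda|\lambda|^k\leq\|W\|_{\op}^{k-2}$. We also set
\[
\beta_c:=\frac1{\|W\|_{\op}},\qquad w:=\int_{[0,1]^2}W(x,y)\dd x\dd y,\qquad w_N:=\frac1{N^2}\sum_{1\leq i,j\leq N}W\Big(\frac iN,\frac jN\Big).
\]

\begin{assumption}\label{assumption}
The following conditions are in force throughout.
\begin{enumerate}
\item $0<\beta<\beta_c$.
\item The functions $W$ and $x\mapsto W(x,x)$ are Riemann integrable, and $w>0$.
\item $d_N=N\theta_N\to\infty$ and $\theta_N\to\theta\in[0,1]$.
\end{enumerate}
\end{assumption}

The first two conditions are those of \cite[Assumption 1]{mbcb}, and the third is weaker than its counterpart there. Denote by $E_N$ the set of edges of $G_N$ other than loops, by $m_N$ its size, and by $\ell_N$ the number of loops. Since $\E m_N=\frac12N^2\theta_Nw_N+O(d_N)$ and $\mathrm{Var}[m_N]\leq N^2\theta_N$, Chebyshev's inequality gives
\begin{equation}\label{eq:edges}
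I_N:=\frac{m_N}{N^2\theta_N}=\frac{\theta_Nm_N}{d_N^2}=\frac{w_N}2+O_P\Big(\frac{\sqrt{\theta_N}}{d_N}\Big)\pto\frac w2.
\end{equation}
Finally, the following reparametrization will appear repeatedly:
\[
x_N(b):=d_N\tanh(b/d_N).
\]
For $b\geq0$ we have $0\leq x_N(b)\leq b$ and $0<x_N'(b)\leq1$. Moreover, $x_N(b)\to b$ and $x_N'(b)\to1$ uniformly on bounded sets.

\subsection{Asymptotic Distribution of the Maximum Likelihood Estimate}

The ML estimate $\hat\beta_N$ is the unique minimizer of $b\mapsto bH_N(\bs)+\log Z_N(b)$ over $(0,\infty)$. Following \cite{mbcb}, we put $\hat\beta_N:=\infty$ when there is no such minimizer. To describe its limit when $\theta>0$, let $\xi_0$ and $\{\xi_\lambda\}_{\lambda\in\Spec(W)}$ be independent $\cN(0,1)$ variables, and define, for $0\leq b<\beta_c$,
\begin{align}
\sigma_W^2&:=\frac1{2\theta}\int_{[0,1]^2}W(x,y)(1-\theta W(x,y))\dd x\dd y=\frac w{2\theta}-\frac{t_2}2,\label{eq:sigma}\\
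V_b&:=b\sigma_W^2+\sigma_W\xi_0+\frac12\sum_{\lambda\in\Spec(W)}\lambda\Big(\frac{\xi_\lambda^2}{1-b\lambda}-1\Big),\label{eq:V}\\
F(b)&:=\E V_b=b\sigma_W^2+\frac12\sum_{\lambda\in\Spec(W)}\lambda\Big(\frac1{1-b\lambda}-1\Big).\nonumber
\end{align}
The summands in \eqref{eq:V} are independent, with means and variances of order $\lambda^2$. Hence, the series converges almost surely and in $L^2$.

\begin{thm}\label{thm:mle}
Under Assumption \ref{assumption}, the ML estimate has the following limits under $\P_\beta$.
\begin{enumerate}
\item[$(1)$] (Sparse regime) If $\theta=0$, then
\[
\frac{\hat\beta_N-\beta}{\sqrt{\theta_N}}\dto\cN\Big(0,\frac2w\Big).
\]
\item[$(2)$] (Dense regime) If $\theta\in(0,1]$, then $F$ is a strictly increasing bijection from $[0,\beta_c)$ to $[0,\infty)$, the law of $V_\beta$ has no atoms, and, as random elements of $[0,\infty]$,
\[
\hat\beta_N\dto\begin{cases}F^{-1}(V_\beta)&\text{on the event }\{V_\beta>0\},\\ \infty&\text{on the event }\{V_\beta<0\}.\end{cases}
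\]
\end{enumerate}
\end{thm}

We prove Theorem \ref{thm:mle} in Appendix \ref{app:mle}, using Proposition \ref{ppn:main}. The idea is as follows. If $G_N$ were a forest, the products $\sigma_i\sigma_j$ along its edges would be independent with mean $\tanh(\beta/d_N)$, and $H_N$ would have standard deviation of order $1/\sqrt{\theta_N}$. We show that the cycles of $G_N$ change the conditional mean of $H_N$ by only $O_P(1)$, locally uniformly in $\beta$. In the sparse regime this change is negligible. In the dense regime it is not, and its limit is read off from the cycle densities $t_k$.

\subsection{Closed-Form Estimates and Their Optimality}

The closed-form estimate proposed in \cite[Section 2.3]{mbcb} is
\[
\tilde\beta_N:=-\frac{2d_N^2}{2m_N+\ell_N}H_N(\bs).
\]
We also consider $\check\beta_N:=x_N^{-1}(\tilde\beta_N)$. Either estimate is set to $0$ when its formula is undefined. The next result is proved in Appendix \ref{app:minimax}.

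\begin{cor}\label{cor:minimax}
Let Assumption \ref{assumption} hold with $\theta=0$, and write $\beta_h:=\beta+h\sqrt{\theta_N}$.
\begin{enumerate}
\item[$(1)$] Under $\P_\beta$, we have $(\check\beta_N-\beta)/\sqrt{\theta_N}\dto\cN(0,2/w)$. The same is true of $\tilde\beta_N$ if and only if $\theta_N\gg N^{-4/5}$.
\item[$(2)$] Every sequence of estimates $\bar\beta_N$ satisfies
\[
\sup_{J\subset\R\text{ finite}}\ \liminf_{N\to\infty}\ \max_{h\in J}\ \frac1{\theta_N}\E_{\beta_h}\big[(\bar\beta_N-\beta_h)^2\big]\geq\frac2w.
\]
\item[$(3)$] If $\theta_N\gg N^{-4/5}$, then for every nonempty finite $J\subset\R$,
\[
\max_{h\in J}\ \frac1{\theta_N}\E_{\beta_h}\big[(\tilde\beta_N-\beta_h)^2\,\big|\,G_N\big]\pto\frac2w.
\]
\end{enumerate}
\end{cor}

\section{Limit of Experiments}

A sequence of experiments $\{Q_{N,h}\}_h$ converges to $\{Q_h\}_h$ if, for every index $g$ and every finite set of indices $J$, the law of $(\mathrm dQ_{N,h}/\mathrm dQ_{N,g})_{h\in J}$ under $Q_{N,g}$ converges weakly to the law of $(\mathrm dQ_h/\mathrm dQ_g)_{h\in J}$ under $Q_g$. The following result is proved in Appendix \ref{app:experiments}.

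\begin{cor}\label{cor:experiments}
Under Assumption \ref{assumption}, we have the following limits of experiments.
\begin{enumerate}
\item[$(1)$] (Sparse regime) If $\theta=0$, then $\{\P_{\beta+h\sqrt{\theta_N}}\}_{h\in\R}$ converges to $\{\cN(h,2/w)\}_{h\in\R}$.
\item[$(2)$] (Dense regime) If $\theta>0$, then $\{\P_b\}_{0<b<\beta_c}$ converges to the family of laws of $\{V_b\}_{0<b<\beta_c}$.
\end{enumerate}
\end{cor}

\section{The Partition Function and Fluctuations of the Hamiltonian}

Loops add a constant to the Hamiltonian, and so play no role in the likelihood. We remove them by defining
\begin{equation}\label{eq:SN}
S_N:=\frac1{d_N}\sum_{\{i,j\}\in E_N}\sigma_i\sigma_j=-H_N(\bs)-\frac{\ell_N}{2d_N},\qquad
\Lambda_N(b):=\log\Big(\frac1{2^N}\sum_{\bs}e^{bS_N}\Big).
\end{equation}
Thus, $\Lambda_N(b)=\log Z_N(b)-b\ell_N/(2d_N)$.

\subsection{Asymptotics of the Partition Function}

The following proposition, proved in Appendix \ref{app:main}, is all that we need to know about $Z_N$.

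\begin{ppn}\label{ppn:main}
Let Assumption \ref{assumption} hold, and fix $0<a<\beta_c$.
\begin{enumerate}
\item[$(1)$] In both regimes,
\[
\sup_{0\leq b\leq a}\Big|\Lambda_N'(b)-\frac{I_N}{\theta_N}x_N(b)\Big|=O_P(1).
\]
\item[$(2)$] If $\theta>0$, then $\sup_{0\leq b\leq a}|\Lambda_N(b)-\Lambda(b)|\pto0$, where
\begin{equation}\label{eq:Lambda}
\Lambda(b):=\frac{wb^2}{4\theta}+U(b)\qquad\text{and}\qquad U(b):=\sum_{k\geq3}\frac{t_k}{2k}b^k.
\end{equation}
\end{enumerate}
\end{ppn}

\begin{example}[Erd\H{o}s--R\'enyi model]
If $W\equiv1$, then $w=\beta_c=t_k=1$. In the dense regime, \eqref{eq:Lambda} becomes $\Lambda(b)=\frac{(1-\theta)b^2}{4\theta}-\frac12(\log(1-b)+b)$. Its derivative is $F(b)=\frac{(1-\theta)b}{2\theta}+\frac b{2(1-b)}$, in agreement with \cite[Example 1]{mbcb}.
\end{example}

\subsection{Fluctuations of the Hamiltonian}

The limit law of $S_N$ is obtained in the course of proving Theorem \ref{thm:mle}. Restoring the loops, as we do in Appendix \ref{app:H}, gives the following.

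\begin{cor}\label{cor:H}
Under Assumption \ref{assumption}, the Hamiltonian has the following limits under $\P_\beta$.
\begin{enumerate}
\item[$(1)$] (Sparse regime) If $\theta=0$, then
\begin{equation}\label{eq:Hsparse}
\frac1{\sqrt{\theta_N}}\Big(\theta_NH_N(\bs)+\frac{w_N}2x_N(\beta)\Big)\dto\cN\Big(0,\frac w2\Big).
\end{equation}
\item[$(2)$] (Dense regime) If $\theta>0$, then $-H_N(\bs)\dto V_\beta+\frac12\int_0^1W(x,x)\dd x$.
\end{enumerate}
\end{cor}

\begin{remark}
By the Taylor expansion of $\tanh$,
\begin{equation}\label{eq:bias}
\frac{\beta-x_N(\beta)}{\sqrt{\theta_N}}\sim\frac{\beta^3}{3N^2\theta_N^{5/2}}.
\end{equation}
Hence, $x_N(\beta)$ can be replaced by $\beta$ in \eqref{eq:Hsparse} if and only if $\theta_N\gg N^{-4/5}$. If $\theta_N\gtrsim N^{-2/3}$ and $W$ is $\alpha$-H\"older continuous with $\alpha>\frac13$, then $|w_N-w|\lesssim N^{-\alpha}\ll\sqrt{\theta_N}$, so $w_N$ can also be replaced by $w$. These are the forms stated in \cite[Section 5.1]{mbcb}.
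\end{remark}

\appendix

\section{Proof of Proposition \ref{ppn:main}}\label{app:main}

Fix $r$ with $a<r<\beta_c$. Call $\Gamma\subseteq E_N$ \emph{even} if every vertex lies in an even number of its edges, and let $c_k$ be the number of cycles of length $k\geq3$ in $G_N$. Define the polynomials
\[
\Xi_N(x):=\sum_{\Gamma\text{ even}}\Big(\frac x{d_N}\Big)^{|\Gamma|}\qquad\text{and}\qquad U_N(x):=\sum_{k\geq3}c_k\Big(\frac x{d_N}\Big)^k.
\]
Multiply the identities $e^{b\sigma_i\sigma_j/d_N}=\cosh(b/d_N)(1+\sigma_i\sigma_j\tanh(b/d_N))$ over $\{i,j\}\in E_N$, and expand. The uniform average of $\prod_{\{i,j\}\in\Gamma}\sigma_i\sigma_j$ is $1$ if $\Gamma$ is even, and $0$ otherwise. Hence,
\begin{equation}\label{eq:expansion}
\Lambda_N(b)=m_N\log\cosh(b/d_N)+\log\Xi_N(x_N(b)).
\end{equation}
A nonempty even set contains a cycle, and removing that cycle leaves an even set. Thus, every even set is an edge-disjoint union of cycles. Fixing one such decomposition for each even set, we get
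\begin{equation}\label{eq:product}
1\leq\Xi_N(x)\leq\prod_{C\text{ cycle of }G_N}\Big(1+\Big(\frac x{d_N}\Big)^{|C|}\Big)\leq e^{U_N(x)},\qquad\text{for }x\geq0.
\end{equation}

Next, let $M_N$ be the $N\times N$ matrix with entries $\frac1NW(\frac iN,\frac jN)$. Its nonzero eigenvalues are those of the step kernel $W(\lceil Nx\rceil/N,\lceil Ny\rceil/N)$, which converges to $W$ in $L^2$ by Riemann integrability. Therefore, $\|M_N\|_{\op}\to\|W\|_{\op}$ and $\tr M_N^k\to t_k$, for each $k\geq2$. Since the edges are independent and $\tr M_N^2\leq1$,
\begin{equation}\label{eq:cycles}
\frac{2k\,\E c_k}{d_N^k}=\sum_{i_1,\ldots,i_k\text{ distinct}}M_N(i_1,i_2)\cdots M_N(i_k,i_1)\leq\tr M_N^k\leq\|M_N\|_{\op}^{k-2}.
\end{equation}
As $r\|M_N\|_{\op}\to r/\beta_c<1$, summing a geometric series gives $\E U_N(r)=O(1)$. By Markov's inequality and \eqref{eq:product},
\begin{equation}\label{eq:tight}
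\Xi_N(r)=O_P(1).
\end{equation}

\subsection{Proof of Proposition \ref{ppn:main} (1)}

The coefficients of $\Xi_N$ are nonnegative, so $\Xi_N$ is nondecreasing and convex on $[0,\infty)$. This implies $0\leq\Xi_N'(x)\leq\Xi_N(r)/(r-a)$ for $0\leq x\leq a$. Now, differentiate \eqref{eq:expansion}, and recall that $\Xi_N\geq1$, $x_N(b)\leq b$, and $0<x_N'\leq1$. For all $b\in[0,a]$, this gives
\[
0\leq\Lambda_N'(b)-\frac{I_N}{\theta_N}x_N(b)=x_N'(b)\frac{\Xi_N'(x_N(b))}{\Xi_N(x_N(b))}\leq\frac{\Xi_N(r)}{r-a}.
\]
The claim follows from \eqref{eq:tight}.\hfill$\Box$

\subsection{Proof of Proposition \ref{ppn:main} (2)}

Here $d_N\sim\theta N$. Fix $k\geq3$. The terms of $\tr M_N^k$ with a repeated index add up to $O_k(1/N)$, so \eqref{eq:cycles} gives $\E c_k/d_N^k\to t_k/(2k)$. Two cycles appear independently unless they share an edge, so $\mathrm{Var}[c_k]=O_k(N^{2k-2})$. Hence, $c_k/d_N^k\pto t_k/(2k)$. Each coefficient of the power series $e^{U_N}$ is a fixed polynomial in finitely many of these ratios, and therefore converges in probability to the corresponding coefficient of $e^U$.

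We now compare the coefficients of $x^k$ in $\Xi_N$ and $e^{U_N}$, after multiplying both by $d_N^k$. The first counts even sets with $k$ edges. The second counts ordered tuples $(C_1,\ldots,C_j)$ of cycles of total length $k$, each with weight $1/j!$. Unions of vertex-disjoint cycles contribute the same amount to the two counts. Every other tuple covers at most $k-1$ vertices. So does every other even set, because its nonzero degrees are at least $2$, add up to $2k$, and are not all equal to $2$. There are $O_k(N^{k-1})$ such tuples and sets, so the two coefficients differ by $O_k(N^{k-1}/d_N^k)=O_k(1/N)$.

Thus, each coefficient of $\Xi_N$ converges in probability to that of $e^U$. By nonnegativity, the terms of degree greater than $K$ in these two series add up, on $[0,a]$, to at most $(a/r)^K\Xi_N(r)$ and $(a/r)^Ke^{U(r)}$, respectively. Letting $N\to\infty$ and then $K\to\infty$, and using \eqref{eq:tight}, we obtain
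\[
\sup_{0\leq x\leq a}\big|\Xi_N(x)-e^{U(x)}\big|\pto0.
\]
Since both functions are at least $1$ and $x_N(b)\to b$ uniformly, the last term of \eqref{eq:expansion} converges in probability to $U(b)$, uniformly on $[0,a]$. The first term equals $\frac{I_Nb^2}{2\theta_N}(1+O(d_N^{-2}))$, which converges in the same sense to $\frac{wb^2}{4\theta}$, by \eqref{eq:edges}.\hfill$\Box$

\section{Proof of Theorem \ref{thm:mle}}\label{app:mle}

By \eqref{eq:SN}, the function minimized by $\hat\beta_N$ is $\Lambda_N(b)-bS_N$. If $m_N\geq1$, then $\Lambda_N''(b)=\mathrm{Var}_b[S_N\mid G_N]>0$ and $\Lambda_N'(0)=0$. Hence, for $0<t<\infty$,
\begin{equation}\label{eq:inversion}
\{\hat\beta_N\leq t\}=\{0<S_N\leq\Lambda_N'(t)\}.
\end{equation}
(If $m_N=0$, neither event occurs.) Also, directly from \eqref{eq:model},
\begin{equation}\label{eq:mgf}
\E_\beta\big[e^{tS_N}\mid G_N\big]=e^{\Lambda_N(\beta+t)-\Lambda_N(\beta)}.
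\end{equation}

The continuity theorem \cite{curtiss} states that if the moment generating functions of $X_N$ converge, on a neighborhood of zero, to the finite moment generating function of $X$, then $X_N\dto X$. The moments then converge too, by uniform integrability. We use its conditional form: if, for some $\delta>0$,
\[
\sup_{|t|\leq\delta}\big|\E[e^{tX_N}\mid G_N]-\E e^{tX}\big|\pto0,
\]
then $X_N\dto X$, and the conditional moments of $X_N$ converge in probability to those of $X$. Indeed, with the graphs defined on one probability space, every subsequence has a further subsequence along which the supremum tends to zero almost surely. Along it, apply the theorem to each realization of the graphs, and then average by bounded convergence.

\subsection{Proof of Theorem \ref{thm:mle} (1)}

Define
\[
\mu_N:=\frac{I_Nx_N(\beta)}{\sqrt{\theta_N}},\qquad T_N:=\sqrt{\theta_N}S_N-\mu_N,\qquad K_N(h):=\log\E_\beta\big[e^{hT_N}\mid G_N\big],
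\]
and write $\beta_h=\beta+h\sqrt{\theta_N}$. By \eqref{eq:mgf}, Proposition \ref{ppn:main} (1) with any $a\in(\beta,\beta_c)$, and \eqref{eq:edges},
\begin{equation}\label{eq:Kprime}
K_N'(h)=\sqrt{\theta_N}\Lambda_N'(\beta_h)-\mu_N=I_N\frac{x_N(\beta_h)-x_N(\beta)}{\sqrt{\theta_N}}+O_P\big(\sqrt{\theta_N}\big)\pto\frac{wh}2,
\end{equation}
uniformly for $h$ in bounded sets. Integrating from $K_N(0)=0$ and applying the continuity theorem gives
\begin{equation}\label{eq:K}
K_N(h)\pto\frac{wh^2}4\ \text{ uniformly on bounded sets},\qquad\text{and}\qquad T_N\dto\cN\Big(0,\frac w2\Big).
\end{equation}
Since $\mu_N\pto\infty$, it follows from \eqref{eq:inversion}, \eqref{eq:Kprime}, and \eqref{eq:K} that, for every $h\in\R$,
\[
\P_\beta(\hat\beta_N\leq\beta_h)=\P_\beta\big(-\mu_N<T_N\leq K_N'(h)\big)\to\P\Big(\cN\Big(0,\frac w2\Big)\leq\frac{wh}2\Big)=\P\Big(\cN\Big(0,\frac2w\Big)\leq h\Big).
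\]
This proves part (1).\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:mle} (2)}

We first relate $\Lambda$ to $V_\beta$ and $F$. For $0\leq b<\beta_c$, substitute $t_k=\sum_\lambda\lambda^k$ in \eqref{eq:Lambda} and in its derivative. The resulting double series converge absolutely, and summing over $k$ first gives, by \eqref{eq:sigma},
\[
\Lambda(b)=\frac{\sigma_W^2b^2}2-\frac12\sum_{\lambda\in\Spec(W)}\big(\log(1-b\lambda)+b\lambda\big),\qquad
\Lambda'(b)=\frac{wb}{2\theta}+\frac12\sum_{k\geq3}t_kb^{k-1}=F(b).
\]
As $w>0$ and $t_k\geq0$, the function $F$ is continuous and strictly increasing, with $F(0)=0$. It tends to infinity at $\beta_c$, because $t_k\geq\beta_c^{-k}$ for even $k$. The law of $V_\beta$ has no atoms, because $\Spec(W)$ is nonempty and so one of the independent summands in \eqref{eq:V} has none. Moreover,
\begin{equation}\label{eq:Vmgf}
\E e^{tV_\beta}=e^{\Lambda(\beta+t)-\Lambda(\beta)},\qquad\text{whenever }0<\beta+t<\beta_c.
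\end{equation}
To see this, note that the Gaussian part of \eqref{eq:V} contributes the factor $e^{\sigma_W^2((\beta+t)^2-\beta^2)/2}$, and that the eigenvalue $\lambda$ contributes
\[
\E\exp\Big\{\frac{t\lambda}2\Big(\frac{\xi_\lambda^2}{1-\beta\lambda}-1\Big)\Big\}=e^{-t\lambda/2}\sqrt{\frac{1-\beta\lambda}{1-(\beta+t)\lambda}}.
\]
The partial products converge to the right-hand side of \eqref{eq:Vmgf}. They remain bounded when $t$ is replaced by $(1+\varepsilon)t$ for small $\varepsilon>0$, which gives the uniform integrability needed to pass to the limit.

Now, Proposition \ref{ppn:main} (2), \eqref{eq:mgf}, \eqref{eq:Vmgf}, and the continuity theorem show that
\begin{equation}\label{eq:Sdense}
S_N\dto V_\beta.
\end{equation}
Let $0<t<\beta_c$. By convexity, $\Lambda_N'(t)$ lies between the left and right difference quotients of $\Lambda_N$ at $t$, so Proposition \ref{ppn:main} (2) also gives $\Lambda_N'(t)\pto F(t)$. Hence, by \eqref{eq:inversion},
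\[
\P_\beta(\hat\beta_N\leq t)\to\P(0<V_\beta\leq F(t)).
\]
If instead $\beta_c\leq t<\infty$, then for every $0<s<\beta_c$,
\[
\P_\beta(\hat\beta_N\leq s)\leq\P_\beta(\hat\beta_N\leq t)\leq\P_\beta(S_N>0).
\]
Letting $N\to\infty$ and then $s\uparrow\beta_c$ gives $\P_\beta(\hat\beta_N\leq t)\to\P(V_\beta>0)$. Thus, the distribution function of $\hat\beta_N$ converges to that of the stated limit at every $t\in(0,\infty)$, which proves part (2).\hfill$\Box$

\section{Proofs of the Corollaries}

In the sparse regime, the law of $G_N$ does not depend on the parameter, and $\mathrm d\P_{\beta_h}/\mathrm d\P_\beta=e^{hT_N-K_N(h)}$. Hence, $\E_{\beta_h}[e^{tT_N}\mid G_N]=e^{K_N(h+t)-K_N(h)}$. By \eqref{eq:K} and the continuity theorem,
\begin{equation}\label{eq:shift}
T_N\dto\cN\Big(\frac{wh}2,\frac w2\Big)\quad\text{under }\P_{\beta_h},
\end{equation}
and the conditional moments of $T_N$ converge in probability to those of this limit.

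\subsection{Proof of Corollary \ref{cor:H}}\label{app:H}

The mean of $\ell_N/d_N$ is a Riemann sum for $\int_0^1W(x,x)\dd x$, and its variance is at most $1/d_N$. Hence, it converges in probability to this integral, and part (2) follows from \eqref{eq:SN} and \eqref{eq:Sdense}. In the sparse regime, the left-hand side of \eqref{eq:Hsparse} equals
\[
-T_N-\frac{\sqrt{\theta_N}\,\ell_N}{2d_N}-\frac{x_N(\beta)}{\sqrt{\theta_N}}\Big(I_N-\frac{w_N}2\Big)=-T_N+o_P(1),
\]
by \eqref{eq:edges}. Part (1) now follows from \eqref{eq:K}.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:minimax}}\label{app:minimax}

Substituting the definitions of $S_N$ and $T_N$ in that of $\tilde\beta_N$ gives
\begin{equation}\label{eq:linear}
\frac{\tilde\beta_N-x_N(\beta)}{\sqrt{\theta_N}}=\frac{2d_N^2}{\theta_N(2m_N+\ell_N)}\,T_N+\frac{(d_N-x_N(\beta))\ell_N}{\sqrt{\theta_N}(2m_N+\ell_N)}.
\end{equation}
By \eqref{eq:edges} and $\ell_N=O_P(d_N)$, the coefficient of $T_N$ converges in probability to $2/w$, and the last term is $O_P(\sqrt{\theta_N})$. Both are functions of $G_N$ alone. Hence, \eqref{eq:linear} converges to $\cN(0,2/w)$ under $\P_\beta$. The claim about $\tilde\beta_N$ in part (1) follows from \eqref{eq:bias}. The claim about $\check\beta_N$ follows from the mean value theorem, since $(x_N^{-1})'\to1$ uniformly on bounded sets. Part (3) follows from \eqref{eq:linear}, \eqref{eq:bias}, and the convergence of the first two conditional moments in \eqref{eq:shift}.

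For part (2) we use the classical H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{vw}, in the following form. Suppose that under $Q_{N,0}$ we have $T_N\dto\cN(0,I)$ with $I>0$, and $\log(\mathrm dQ_{N,h}/\mathrm dQ_{N,0})=hT_N-Ih^2/2+o_P(1)$ for each $h\in\R$. Then all statistics $Y_N$ satisfy
\[
\sup_{J\subset\R\text{ finite}}\ \liminf_{N\to\infty}\ \max_{h\in J}\ \E_{Q_{N,h}}(Y_N-h)^2\geq\frac1I.
\]
By \eqref{eq:K}, the hypothesis holds for $Q_{N,h}=\P_{\beta_h}$ with $I=w/2$. Take $Y_N=(\bar\beta_N-\beta)/\sqrt{\theta_N}$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:experiments}}\label{app:experiments}

In the sparse regime, let $X$ have law $\cN(g,2/w)$. By \eqref{eq:K} and \eqref{eq:shift}, under $\P_{\beta_g}$ and jointly over finitely many $h$,
\[
\frac{\mathrm d\P_{\beta_h}}{\mathrm d\P_{\beta_g}}=e^{(h-g)T_N-K_N(h)+K_N(g)}\dto e^{\frac w2(h-g)X-\frac w4(h^2-g^2)}.
\]
The limit is the likelihood ratio of $\cN(h,2/w)$ to $\cN(g,2/w)$, evaluated at $X$.

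In the dense regime, Proposition \ref{ppn:main} (2) and \eqref{eq:Sdense} give, under $\P_\beta$ and jointly over finitely many $b\in(0,\beta_c)$,
\[
\frac{\mathrm d\P_b}{\mathrm d\P_\beta}=e^{(b-\beta)S_N-\Lambda_N(b)+\Lambda_N(\beta)}\dto e^{(b-\beta)V_\beta-\Lambda(b)+\Lambda(\beta)}.
\]
By \eqref{eq:Vmgf}, the law of $V_\beta$ reweighted by this limit has moment generating function $e^{\Lambda(b+t)-\Lambda(b)}$ near zero, and is therefore the law of $V_b$. Hence, the limit is the required likelihood ratio. Since $\beta\in(0,\beta_c)$ is arbitrary, the result follows.\hfill$\Box$

\end{document}
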